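\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ALG}{\mathsf{ALG}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Fresh}{\mathsf{Fresh}}
\newcommand{\Used}{\mathsf{Used}}
\newcommand{\Open}{\mathsf{Open}}
\newcommand{\Closed}{\mathsf{Closed}}

\title{A $0.28$-Competitive Algorithm for Edge-Weighted Bipartite Matching\\ with Random Edge Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study edge-weighted online matching with random edge arrivals, also called secretary matching with edge arrivals. The best published competitive ratio is the $1/4$ of Ezra, Feldman, Gravin, and Tang, and nothing better has been published for bipartite graphs. We give a polynomial-time algorithm with three states per vertex that is $0.2806$-competitive on simple bipartite graphs. With a different sampling time, it is $0.2542$-competitive on all simple graphs. The analysis runs time backward and lower-bounds the probability that both endpoints of an edge are available, however the optimal matching of the observed graph changes. We also show that, with or without weights, knowing the input graph up to isomorphism gives no worst-case advantage over merely observing arrival times.
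\end{abstract}

\section{Introduction}

Online matching, introduced by Karp, Vazirani, and Vazirani~\cite{KVV}, is hardest when the edges arrive one at a time. In adversarial order, no algorithm beats the ratio $1/2$ of Greedy on unweighted graphs~\cite{GKMSW}, and no constant ratio is possible with weights. A random order helps in both cases. Without weights, Guruganesh and Singla~\cite{GS} passed $1/2$ by a small constant. Feng, Li, and Yang~\cite{FLY} recently reached $0.5445$ on general graphs and $0.5535$ on bipartite graphs.

The weighted version is a two-sided form of the secretary problem. Korula and P\'al~\cite{KP} gave a constant ratio for it. The work of Kesselheim, Radke, T\"onnis, and V\"ocking~\cite{KRTV} gives $1/(2e)$, and Ezra, Feldman, Gravin, and Tang~\cite{EFGT} obtained $1/4$. The last two algorithms consider an arriving edge only if it belongs to a maximum-weight matching of the edges seen so far. Such an edge is lost when either endpoint is taken, and the ratio $1/4$ comes from a union bound over the two endpoints. To do better along these lines, one must show that the two failures overlap. The difficulty is that both are driven by a matching that can change globally with each arrival.

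\subsection{Our Model and Results}

We use the continuous-time model of~\cite{FLY}, with weights. An unknown finite simple graph $G=(V,E)$ has edge weights $w_e\ge0$. The edges arrive at independent times $t_e\sim U[0,1]$. On each arrival the algorithm sees the edge, its weight, and the time, and it decides irrevocably whether to add the edge to its matching. Let $\ALG$ be the weight of this matching and $\OPT$ the maximum weight of a matching in $G$. An algorithm is $\Gamma$-competitive if $\E[\ALG]\ge\Gamma\cdot\OPT$ on every input. Our guarantees also hold for a uniformly random permutation of a known number of edges, since the algorithm can then draw the arrival times itself.

\paragraph{Lower bounds.}
Our main result is for bipartite graphs. The algorithm need not know the bipartition.

\begin{theorem}[Bipartite lower bound]\label{thm:bip}
Edge-weighted online matching with random edge arrivals has a polynomial-time $0.2806$-competitive algorithm on simple bipartite graphs.
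\end{theorem}

\begin{theorem}[General lower bound]\label{thm:gen}
On all simple graphs, the problem has a polynomial-time algorithm with competitive ratio at least $\frac{11}{16}-\frac58\ln2>0.2542$.
\end{theorem}

\paragraph{Advance information.}
Feng, Li, and Yang order three settings by the information available: observed arrival times, a known number of edges, and a graph known up to isomorphism. They prove their upper bounds in the last setting. There they compute $V^\star(G)$, the best expected value of an online algorithm that is given $G$ while the vertex labels and the edge order are uniformly random. We show that this method loses nothing.

\begin{theorem}[Equivalence of the three settings]\label{thm:info}
Let $\mathcal C$ be the class of all simple graphs or of all simple bipartite graphs, either weighted or unweighted. The optimal competitive ratio on $\mathcal C$ is the same in the three settings, and it equals
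\[
\gamma=\inf_{G\in\mathcal C,\ \OPT(G)>0}\ \frac{V^\star(G)}{\OPT(G)}.
\]
\end{theorem}

We do not determine the optimal ratio. With weights, the classical secretary problem gives an upper bound of $1/e$. Without weights, we do not improve the numerical bounds of~\cite{FLY}.

\subsection{Our Algorithm and Techniques}

For $S\subseteq E$, let $M^*(S)$ be a maximum-weight matching of $S$. Ties are broken lexicographically by vertex labels, so $M^*(S)$ depends only on the set $S$. Let $S_t$ be the set of edges that have arrived by time $t$.

\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\textbf{Algorithm 1: Two-Strikes}\hfill(Parameter: $0<t_0<1$)

\smallskip\hrule\smallskip
Each vertex is \emph{fresh}, \emph{spare}, or \emph{closed}, and starts fresh. It is \emph{open} if it is not closed.

\smallskip
\textbf{Touch rule.} When $x$ is touched by a partner $y$, it becomes spare if $x$ was fresh and $y$ was closed. In every other case it becomes closed.
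\begin{itemize}[leftmargin=1.5em,itemsep=2pt,topsep=3pt]
\item \textbf{Phase 1 ($t<t_0$).} Record and reject all edges.
\item \textbf{Phase 2 ($t\ge t_0$).} Two kinds of touches occur.
\begin{itemize}[leftmargin=1.2em,itemsep=1pt]
\item \emph{Real touches.} Suppose $e=uv$ arrives at time $t$. If $e\notin M^*(S_t)$, reject it and change no state. Otherwise accept $e$ if and only if $u$ and $v$ are both open. Then, whether or not $e$ was accepted, $u$ and $v$ touch each other simultaneously.
\item \emph{Dummy touches.} While a vertex is not covered by $M^*(S_t)$, it is touched at Poisson rate $1/t$ by dummy partners. Each dummy is independently fresh with probability $t_0/t$ and closed otherwise.
\end{itemize}
\end{itemize}
\end{minipage}}
\medskip

Both endpoints of an accepted edge become closed and stay closed, so the output is a matching. The dummy touches of a vertex can be sampled when its state is first needed, and only the first two matter. Hence $V$ need not be known, and the main cost is one maximum-weight matching computation per arrival.

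\paragraph{Algorithm design.}
A touch is a strike against a vertex. The first strike is forgiven if the partner was already closed, and the second is always final. Accepting only edges with two fresh endpoints would give $t_0(1-t_0)\le1/4$ in our analysis, so the gain comes from spare vertices. Dummy touches make sure that enough partners are closed. The limit of two strikes keeps the explanation of why a vertex is open short.

\paragraph{Reversing time.}
Condition on the set of edges seen so far and run time backward. Each edge then disappears at rate $1/t$. Since $M^*(S_t)$ is a matching, and dummies serve the vertices it misses, every vertex is touched at rate exactly $1/t$. We let an adversary choose, at every moment, which vertices are touched together.

\paragraph{Claims and cycles.}
We follow the claim ``$u$ and $v$ are open'' backward. At each touch we replace it by a sufficient claim about the earlier states. Each endpoint gives rise to a claim on at most three vertices, and the two claims interact when one edge touches both. In a bipartite graph, such an edge either helps both claims or hurts both. This gives the product of the two one-endpoint bounds. In a general graph, a triangle on $uv$ can help one claim and hurt the other. A smaller gain survives because a simple graph cannot use the same edge twice.

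\subsection{Related Work}

\paragraph{Secretary problems.}
Using the optimum of the observed instance, and analyzing it backward in time, is due to~\cite{KRTV}. Our Lemma~\ref{lem:global} is the continuous-time form of the reduction used in~\cite{KRTV,EFGT}. The matroid secretary problem was recently solved~\cite{Singla,ABHHMS}, but those results concern a single matroid and do not cover matchings with edge arrivals.

\paragraph{Contention resolution.}
Two of our ideas come from random-order contention resolution for matchings~\cite{FTWWZ,MMG}: padding each vertex to full load with dummy edges, and recovering an edge whose competitor was itself blocked. MacRury, Ma, and Grammel~\cite{MMG} also get a better bound when there are no short odd cycles. In that setting, edges are active independently with known probabilities. Here neither property holds, and the backward comparison of Section~\ref{sec:global} takes the place of independence.

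\paragraph{Other random-order matching models.}
With one-sided vertex arrivals, the optimal edge-weighted ratio is $1/e$~\cite{KRTV}, and the unweighted ratio is at least $0.698$~\cite{PT}. If decisions may be postponed and only memory is limited, a $(1-\varepsilon)$-approximate maximum-weight matching can be found in one pass over randomly ordered edges~\cite{FHM}.

\section{From Open Endpoints to a Global Lower Bound}\label{sec:global}

\paragraph{Notation.}
We measure Phase 2 in logarithmic time $s=\ln(t/t_0)\in[0,\sigma]$, where $\sigma=\ln(1/t_0)$. Write $S(s)=S_t$ and
\[
f=f(s)=e^{-s}=t_0/t.
\]
On this scale, dummy touches have rate $1$, and a dummy is fresh with probability $f$. A \emph{claim} is a condition on the states of some vertices, which form its \emph{support}. For a claim $Q$ and $S\subseteq E$, put
\[
P_Q(S,s)=\Pr[\,Q\text{ holds at time }s\mid S(s)=S\,].
\]
Under this conditioning, the edges of $S$ have independent uniform times in $[0,t]$. The states depend only on these times and on the algorithm's own randomness. We write $\Fresh(x)$, $\Open(x)$, and $\Closed(x)$ for the basic claims, $\Used(x)$ for the negation of $\Fresh(x)$, and $\bot$ for the false claim.

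\subsection{A Bound in Terms of Open Endpoints}

\begin{lemma}\label{lem:global}
Let $c\ge0$ be continuous. Suppose that $P_{\Open(u)\wedge\Open(v)}(S,s)\ge c(s)$ for all $S\subseteq E$, $uv\in E\setminus S$, and $s\in[0,\sigma]$. Then
\[
\E[\ALG]\ge\OPT\cdot t_0\int_0^\sigma e^s c(s)\,ds.
\]
\end{lemma}

\begin{proof}
Condition on $t_e=t\ge t_0$ and on the set $S$ of other edges that arrive before $t$. The states just before $t$ then have the same law as under the conditioning $S_t=S$. Whether $e\in M^*(S+e)$ is determined by $S$. If it is, then $e$ is accepted with probability at least $c(\ln(t/t_0))$. Therefore
\[
\E[\ALG]\ge\int_{t_0}^1c(\ln(t/t_0))\sum_{e\in E}w_e\Pr[e\in M^*(S_t\cup\{e\})]\,dt.
\]
The set $S_t\cup\{e\}$ is independent of $t_e$, so $\Pr[e\in M^*(S_t)]=t\Pr[e\in M^*(S_t\cup\{e\})]$. The sum thus equals $\E[w(M^*(S_t))]/t$. This is at least $\OPT$, because $S_t$ contains each edge of a fixed optimum with probability $t$. Substituting $t=t_0e^s$ finishes the proof.
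\end{proof}

\subsection{The Backward Equation}

Let $\mathcal T(S)$ be the set of \emph{possible touches} at $S$. It has one real touch for each edge of $M^*(S)$ and one dummy touch for each uncovered vertex. Thus \emph{every vertex belongs to exactly one possible touch}.

Put $S_\tau=S-e$ if $\tau$ is the real touch along $e$, and $S_\tau=S$ if $\tau$ is a dummy touch. Let $P_Q^\tau(S,s)$ be the probability that $Q$ holds after we draw the states at time $s$ conditional on $S(s)=S_\tau$ and then apply $\tau$.

\begin{lemma}\label{lem:backward}
For every claim $Q$ and every $S\subseteq E$,
\[
\partial_sP_Q(S,s)=\sum_{e\in S\setminus M^*(S)}\bigl(P_Q(S-e,s)-P_Q(S,s)\bigr)+\sum_{\tau\in\mathcal T(S)}\bigl(P_Q^\tau(S,s)-P_Q(S,s)\bigr).
\]
\end{lemma}

\begin{proof}
Condition on $S(s+\delta)=S$. Each edge of $S$ arrives in $(s,s+\delta]$ independently with probability $1-e^{-\delta}=\delta+O(\delta^2)$. The edges that do not are independent and uniform before time $s$.

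Generate the dummy touches from independent rate-one clocks, one per vertex, ignoring any ring at a covered vertex. The probability of two or more arrivals or rings in the interval is $O(\delta^2)$. A single arrival $e$ causes a touch exactly when $e\in M^*(S)$. A single ring causes a touch exactly when its vertex is not covered by $M^*(S)$. Hence $P_Q(S,s+\delta)-P_Q(S,s)$ is $\delta$ times the right-hand side, plus $O(\delta^2)$ uniformly in $s$. Let $\delta\to0$.
\end{proof}

\subsection{A Comparison Principle}

We will use finite families of claims. Each claim $Q$ in a family has a continuously differentiable \emph{value} $\phi_Q(s)$ and a set of \emph{excluded edges}. The pair $(Q,S)$ is \emph{admissible} if $S$ contains no edge excluded by $Q$. Every family contains $\bot$, with value $0$.

For an admissible pair $(Q,S)$ and $\tau\in\mathcal T(S)$, a \emph{successor} is a claim $Q_\tau$ of the family with two properties:
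\begin{itemize}[itemsep=0pt]
\item the pair $(Q_\tau,S_\tau)$ is admissible;
\item if $Q_\tau$ holds just before $\tau$, then $Q$ holds just after it.
\end{itemize}
For a dummy touch, $Q_\tau$ may depend on the state of the dummy. If $\tau$ misses the support of $Q$, we always take $Q_\tau=Q$. The claim $\bot$ is a successor of every claim.

\begin{lemma}\label{lem:compare}
Suppose that a family satisfies the following conditions.
\begin{enumerate}[label=(\roman*),itemsep=1pt]
\item $\phi_Q(0)\le1$ if $Q$ holds when all vertices are fresh, and $\phi_Q(0)\le0$ otherwise.
\item Every admissible pair $(Q,S)$ has successors such that, for all $s\in[0,\sigma]$,
\begin{equation}\label{eq:drift}
\phi_Q'(s)\le\sum_{\tau\in\mathcal T(S)}\bigl(\E[\phi_{Q_\tau}(s)]-\phi_Q(s)\bigr).
\end{equation}
Here the expectation is over the state of the dummy, if there is one.
\end{enumerate}
Then $P_Q(S,s)\ge\phi_Q(s)$ for every admissible pair and every $s\in[0,\sigma]$.
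\end{lemma}

\begin{proof}
For admissible pairs, put $\Delta_{Q,S}=P_Q(S,\cdot)-\phi_Q$. Let $y(s)=\max\{0,\max_{Q,S}(-\Delta_{Q,S}(s))\}$. By (i), $y(0)=0$.

Deleting an edge preserves admissibility, and $P_Q^\tau(S,s)\ge\E[P_{Q_\tau}(S_\tau,s)]$. Subtract \eqref{eq:drift} from the equation of Lemma~\ref{lem:backward}. This bounds $\Delta_{Q,S}'$ from below by a sum of at most $\Lambda=|E|+|V|$ terms, each at least $-y-\Delta_{Q,S}$. Since $-y-\Delta_{Q,S}\le0$, we get $\Delta_{Q,S}'\ge-\Lambda(y+\Delta_{Q,S})$. Integration gives
\[
e^{\Lambda s}y(s)\le\Lambda\int_0^se^{\Lambda r}y(r)\,dr,
\]
and Gr\"onwall's inequality yields $y\equiv0$.
\end{proof}

\section{The Competitive Ratio on Bipartite Graphs}\label{sec:bip}

In this section $G$ is bipartite, and $uv\in E$ is fixed. Define
\[
h=1-f+f^2,\qquad d=1-sf-f^2,\qquad g=f\cdot\Bigl(s-\tfrac12+(1+s)f+\tfrac12f^2\Bigr).
\]
Differentiation gives
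\begin{equation}\label{eq:odes}
h'=(1-h)+(1-f-h),\qquad d'=h-d,\qquad g'=fd-g,
\end{equation}
with $h(0)=g(0)=1$ and $d(0)=0$. In particular, $d\ge0$ and $g=f\cdot(1+\int_0^sd)\ge f$. Since $s+f\ge1$, we also have
\begin{equation}\label{eq:order}
0\le d\le1-f\le h\le1.
\end{equation}

\subsection{One Endpoint}

A \emph{$u$-claim} has one of the five types below. Here $z$ is on the side opposite to $u$, and $a\ne u$ is on the same side as $u$.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cllll}
\toprule
Type & Claim & Excluded & Value & Touched vertex $\to$ successor\\
\midrule
1 & $\Open(u)$ & none & $g$ & $u\to2$\\
2 & $\Fresh(u)\wedge\Closed(z)$ & $uz$ & $fd$ & $u\to\bot$,\ \ $z\to3$\\
3 & $\Fresh(u)\wedge(\Used(z)\vee\Fresh(a))$ & $uz$, $za$ & $fh$ & $u\to\bot$,\ \ $z\to5$,\ \ $a\to4$\\
4 & $\Fresh(u)\wedge\Used(z)$ & $uz$ & $f(1-f)$ & $u\to\bot$,\ \ $z\to5$\\
5 & $\Fresh(u)$ & none & $f$ & $u\to\bot$\\
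\bottomrule
\end{tabular}
\end{center}

If a $u$-claim is admissible with $S$, then no edge of $S$ has both endpoints in its support. So a touch meets the support in at most one vertex. The last column gives the successors for real touches.

Two transitions are \emph{expanding}. In $1\to2$, the partner of $u$ becomes $z$. In $2\to3$, the partner of $z$ becomes $a$. In both, the newly excluded edge is the one just deleted from $S$. In every other transition, the touched vertex leaves the support and no vertex enters.

The table gives valid successors by the touch rule. A fresh vertex touched by a closed partner is still open. A touched vertex is closed if it had been touched before or if its partner was fresh. Finally, a touched vertex is never fresh.

For a $u$-claim with value $\phi$ and a vertex $x$ in its support, let $\phi_x$ be the value of the successor listed for $x$.

\begin{lemma}\label{lem:one}
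Every $u$-claim satisfies condition (i) of Lemma~\ref{lem:compare} and has the following properties.
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $\phi'=\sum_x(\phi_x-\phi)$, where $x$ ranges over the support.
\item $\phi_x\le\phi$ if $x$ is on the side of $u$, and $\phi_x\ge\phi$ otherwise.
\item A dummy touch on $x$ has successors of expected value at least $\phi_x$. They are $u$-claims or $\bot$, and they add no vertex to the support.
\end{enumerate}
\end{lemma}

\begin{proof}
The values at $s=0$ are $1,0,1,0,1$, as condition (i) requires. Part (a) follows from \eqref{eq:odes} and $f'=-f$. Part (b) follows from \eqref{eq:order} and $g\ge f$.

For (c), the transitions that are not expanding apply unchanged. For a dummy touch on $u$ in type 1, take type 5 if the dummy is closed and $\bot$ otherwise. The expected value is $(1-f)f\ge fd$. For a dummy touch on $z$ in type 2, take type 5 if the dummy is fresh and type 4 otherwise. The expected value is $f\cdot f+(1-f)\cdot f(1-f)=fh$.
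\end{proof}

\subsection{Two Endpoints}

Define $v$-claims in the same way, with $z'$ and $a'$ in place of $z$ and $a$.

\begin{lemma}\label{lem:two}
If $uv\notin S$, then $P_{\Open(u)\wedge\Open(v)}(S,s)\ge g(s)^2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:compare} to a family with two kinds of claims besides $\bot$.
\begin{itemize}[itemsep=1pt]
\item A \emph{product claim} is $Q\wedge R$, where $Q$ is a $u$-claim, $R$ is a $v$-claim, and their supports are disjoint. It excludes $uv$ and the edges excluded by $Q$ or $R$. Its value is $\phi\psi$, where $\phi$ and $\psi$ are the values of $Q$ and $R$.
\item A \emph{linked claim} is
\[
\Fresh(u)\wedge\Fresh(v)\wedge\bigl(\Fresh(z)\Leftrightarrow\Fresh(z')\bigr).
\]
The four vertices are distinct, $z$ is on the side of $v$, and $z'$ is on the side of $u$. It excludes $uv$, $uz$, $vz'$, and $zz'$. Its value is $f^2\ell$, where $\ell=f^2+(1-f)^2$.
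\end{itemize}
Condition (i) holds for both kinds. We verify \eqref{eq:drift}.

\paragraph{Linked claims.}
No edge of $S$ joins two of the four vertices, so they lie in four different touches. A touch on $u$ or $v$ has successor $\bot$. A touch on $z$ has successor $\Fresh(u)\wedge\Fresh(v)\wedge\Used(z')$, a product claim of value $f^2(1-f)$. The case of $z'$ is symmetric. The right-hand side of \eqref{eq:drift} is therefore
\[
-2f^2\ell+2f^2(1-f-\ell).
\]
This equals $(f^2\ell)'$, because $\ell'=2f-4f^2=2(1-f-\ell)$.

\paragraph{Product claims.}
By Lemma~\ref{lem:one}(a),
\begin{equation}\label{eq:product}
(\phi\psi)'=\sum_{x}(\phi_x-\phi)\psi+\sum_y\phi(\psi_y-\psi),
\end{equation}
where $x$ and $y$ range over the supports of $Q$ and $R$. Every vertex lies in exactly one possible touch. It thus suffices to show that each touch contributes to \eqref{eq:drift} at least the terms of \eqref{eq:product} belonging to its vertices.

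\emph{The touch meets one support.} Say it meets the support of $Q$ at $x$. Replace $Q$ by its successor and keep $R$. The supports stay disjoint. The contribution is at least $(\phi_x-\phi)\psi$, using Lemma~\ref{lem:one}(c) for a dummy touch.

\emph{The touch meets both supports, and at most one transition is expanding.} The touch is an edge $xy$, with $x$ in the support of $Q$ and $y$ in that of $R$. Take the conjunction of the two listed successors. It is $\bot$ or a product claim: if one successor acquires the partner as a new vertex, the other one drops that vertex. The contribution is
\[
\phi_x\psi_y-\phi\psi=(\phi_x-\phi)\psi+\phi(\psi_y-\psi)+(\phi_x-\phi)(\psi_y-\psi).
\]
Since $G$ is bipartite, $x$ is on the side of $u$ exactly when $y$ is on the side of $v$. By Lemma~\ref{lem:one}(b), the last product is nonnegative.

\emph{Both transitions are expanding.} The edge $uv$ is excluded, and $uz'$ and $zv$ are not edges of the bipartite graph. So $Q$ and $R$ both have type 2, and the touch is $zz'$.

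We take the linked claim as the successor. If $z$ and $z'$ are both fresh or both used before this touch, then both are closed after it, so the successor is valid. Its value is
\[
f^2\ell=f^2h^2-f^4(1-f)^2=\phi_z\psi_{z'}-f^4(1-f)^2.
\]
The contribution therefore exceeds the two required terms by
\[
(\phi_z-\phi)(\psi_{z'}-\psi)-f^4(1-f)^2=f^2(h-d)^2-f^4(1-f)^2.
\]
This is nonnegative, because
\[
(h-d)-f(1-f)=f\cdot(s+3e^{-s}-2)\ge f\cdot(\ln3-1)>0.
\]

Lemma~\ref{lem:compare} now applies. The product of the two claims of type 1 has value $g^2$.
\end{proof}

\subsection{Choosing the Sampling Time}

\begin{proof}[Proof of Theorem~\ref{thm:bip}]
By Lemmas~\ref{lem:global} and~\ref{lem:two}, the competitive ratio is at least $t_0\int_0^\sigma e^sg^2\,ds$. Expanding the square,
\[
e^sg^2=f\bigl(s^2-s+\tfrac14\bigr)+f^2(2s^2+s-1)+f^3\bigl(s^2+3s+\tfrac12\bigr)+f^4(s+1)+\tfrac14f^5.
\]
This equals $-K'(s)$, where
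\[
K(s)=f\bigl(s^2+s+\tfrac54\bigr)+f^2\bigl(s^2+\tfrac32s+\tfrac14\bigr)+f^3\bigl(\tfrac13s^2+\tfrac{11}9s+\tfrac{31}{54}\bigr)+f^4\bigl(\tfrac14s+\tfrac5{16}\bigr)+\tfrac1{20}f^5.
\]
We have $K(0)=5263/2160>2.43657$.

Choose $t_0=3/7$, so that $\sigma=\ln(7/3)=0.847297\ldots$ and $f(\sigma)=3/7$. The five terms of $K(\sigma)$ are less than
\[
1.20653,\qquad0.41123,\qquad0.14555,\qquad0.01769,\qquad0.00073.
\]
Their sum is less than $1.78173$. The ratio is therefore greater than $\frac37(2.43657-1.78173)>0.2806$.
\end{proof}

\section{The Competitive Ratio on General Graphs}\label{sec:gen}

Now let $G$ be any simple graph, and choose $t_0=1/2$. Then $f\ge1/2$ throughout Phase 2. Define
\[
b=f^2\bigl(1-(1+s)f\bigr),\qquad c=f^2\bigl(2s-3+(2s+4)f\bigr).
\]
These functions satisfy
\[
b'=sf^3-2b,\qquad c'=2b-2c,\qquad b(0)=0,\qquad c(0)=1.
\]

\begin{lemma}\label{lem:general}
If $uv\in E\setminus S$, then $P_{\Open(u)\wedge\Open(v)}(S,s)\ge c(s)$.
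\end{lemma}

\begin{proof}
Use the following family, where $X\subseteq V$ and $u,v,z$ range over distinct vertices.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\toprule
Name & Claim & Excluded & Value\\
\midrule
$A(u,v)$ & $\Open(u)\wedge\Open(v)$ & $uv$ & $c$\\
$B(u,v,z)$ & $\Fresh(u)\wedge\Open(v)\wedge\Closed(z)$ & $uv$, $uz$ & $b$\\
$C(u,v,z)$ & $\Fresh(u)\wedge\Fresh(v)\wedge\Closed(z)$ & $uv$, $uz$, $vz$ & $sf^3$\\
$F(X)$ & all vertices of $X$ are fresh & none & $f^{|X|}$\\
\bottomrule
\end{tabular}
\end{center}

Condition (i) of Lemma~\ref{lem:compare} holds. We check \eqref{eq:drift} from the last row to the first.

\paragraph{The claim $F(X)$.}
At most $|X|$ touches meet $X$, and each has successor $\bot$. Their total contribution is at least $-|X|f^{|X|}=(f^{|X|})'$.

\paragraph{The claim $C(u,v,z)$.}
The three vertices lie in different touches. Those on $u$ and $v$ have successor $\bot$. If $z$ is touched by a real partner $a$, take $F(\{u,v,a\})$; this is valid because a fresh partner closes $z$. If $z$ is touched by a dummy, take $F(\{u,v\})$ when the dummy is fresh and $\bot$ otherwise. The expected value is $f^3$ in both cases. The total contribution is $f^3-3sf^3=(sf^3)'$.

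\paragraph{The claim $B(u,v,z)$.}
The touch on $u$ involves neither $v$ nor $z$, and it has successor $\bot$.

Suppose that $vz\in M^*(S)$. This touch has successor $C(u,v,z)$, since it turns a fresh $v$ into a spare vertex when $z$ is closed. The total contribution is $sf^3-2b=b'$.

Otherwise, the three vertices lie in different touches. Give the touch on $v$ the successor $\bot$, and treat the touch on $z$ as for $C$. The total contribution is $f^3-3b$, and
\[
f^3-3b-b'=f^3-sf^3-b=f^2(2f-1)\ge0.
\]

\paragraph{The claim $A(u,v)$.}
The vertices $u$ and $v$ lie in different touches. A real touch $uz$ has successor $B(u,v,z)$, of value $b$. For a dummy touch on $u$, take $F(\{u,v\})$ when the dummy is closed and $\bot$ otherwise. The expected value is $(1-f)f^2\ge b$. The touch on $v$ is symmetric. The total contribution is at least $2b-2c=c'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
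By Lemmas~\ref{lem:global} and~\ref{lem:general}, the competitive ratio is at least
\[
\frac12\int_0^{\ln2}\Bigl((2s-3)e^{-s}+(2s+4)e^{-2s}\Bigr)ds
=\frac12\Bigl(-\frac12-\ln2+\frac{15}8-\frac{\ln2}4\Bigr)
=\frac{11}{16}-\frac58\ln2.\qedhere
\]
\end{proof}

\section{Graphs Known up to Isomorphism}\label{sec:info}

As observed in~\cite{FLY}, an algorithm that observes times can be simulated when the number of edges is known, and hence when the graph is known. In that last setting, no ratio exceeds $\gamma$. To prove Theorem~\ref{thm:info}, it remains to find a $\gamma$-competitive algorithm that only observes times. The argument is existential and gives no bound on running time.

\subsection{Hiding One Graph among Many}

\begin{lemma}\label{lem:prior}
Let $\pi$ be a finitely supported distribution on labeled graphs in $\mathcal C$, and let $\eta>0$. Some algorithm that only observes times has expected value at least $\gamma\,\E_{G\sim\pi}[\OPT(G)]-\eta$ on an input drawn from $\pi$.
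\end{lemma}

\begin{proof}
Add isolated vertices so that all graphs in the support have the same vertex set. Let $W$ bound their total edge weights. Draw $G_1,\ldots,G_N$ independently from $\pi$. Give their disjoint union uniformly random vertex labels and independent arrival times. Let $Z$ be the vector that counts the copies of each graph.

The vector $Z$ determines the union up to isomorphism. Let $\mathcal A_Z$ be an optimal algorithm for that graph, extended to reject edges once the stream is inconsistent with $Z$. Its expected value is at least $\gamma N\,\E[\OPT(G_1)]$. By symmetry, it gains at least $\gamma\,\E[\OPT(G_1)]$ in expectation inside $G_1$. Stopping it at time $1-\varepsilon$ reduces this gain by at most $\varepsilon W$.

Our algorithm treats its real input as $G_1$ and simulates the labels and the other $N-1$ graphs. It does not know $Z$. Instead it forms $Z'$ by counting $G_1$ as a fixed graph $G_0$ from the support, and it follows $\mathcal A_{Z'}$ until time $1-\varepsilon$.

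Call $G_i$, for $i\ge2$, \emph{silent} if none of its edges arrives by time $1-\varepsilon$. Condition on the labels, on which graphs are silent, and on all other graphs together with their arrival times. This fixes the stream up to time $1-\varepsilon$. The silent graphs remain independent, with distribution proportional to $\pi(G)\varepsilon^{|E(G)|}$. Thus $Z$ and $Z'$ are translates of the same multinomial vector.

They are equal if $G_1=G_0$. Otherwise they differ by moving one unit between the coordinates $G_0$ and $G_1$. Given all other coordinates, we are then comparing a binomial variable with its shift by one. Its success probability is fixed in $(0,1)$, and its number of trials tends to infinity in probability as $N\to\infty$. So the expected conditional total variation distance between $Z$ and $Z'$ tends to zero.

Replacing $Z$ by $Z'$ therefore changes the expected gain inside $G_1$ by $o(1)\cdot W$. Choose $\varepsilon$ small and then $N$ large.
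\end{proof}

\subsection{One Algorithm for All Graphs}

\begin{proof}[Proof of Theorem~\ref{thm:info}]
We describe algorithms by realization plans, as in the sequence form of a game~\cite{vS}. Take vertex labels from $\mathbb N$. For each sequence $\mathbf e=(e_1,\ldots,e_j)$ of distinct edges with weights, and each $\mathbf d\in\{0,1\}^j$, let $\rho_{\mathbf e,\mathbf d}(t_1,\ldots,t_j)\in[0,1]$ be the probability of making the decisions $\mathbf d$ when these edges arrive at times $t_1<\cdots<t_j$.

These measurable functions satisfy linear constraints. The empty sequence has probability one. The function $\rho_{\mathbf e,\mathbf d}$ vanishes unless $\mathbf d$ selects a matching. For each next edge, the two extensions of $\mathbf d$ sum to $\rho_{\mathbf e,\mathbf d}$ almost everywhere. Conversely, any such family defines an algorithm by taking conditional probabilities.

By the theorems of Banach--Alaoglu and Tychonoff, the plans form a convex set that is compact in the product of the weak$^*$ topologies of $L^\infty$. The expected value on a fixed graph is a finite sum of integrals of the functions $\rho_{\mathbf e,\mathbf d}$. It is therefore linear and continuous.

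Fix finitely many graphs $G_1,\ldots,G_r\in\mathcal C$. The achievable vectors of expected values form a compact convex subset of $\mathbb R^r$. Suppose this set missed the orthant $\{x:x_i\ge\gamma\,\OPT(G_i)\text{ for all }i\}$. Strict separation would then give a distribution on the $G_i$ that contradicts Lemma~\ref{lem:prior}. So some plan is $\gamma$-competitive on all $r$ graphs. By compactness, one plan is $\gamma$-competitive on every graph in $\mathcal C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHHMS} H.~Abdi, K.~Banihashem, M.~Hajiaghayi, Z.~Huang, D.~Mittal, and S.~Singla. As easy as rank one: Optimal algorithms for matroid secretary and single-sample matroid prophet. arXiv:2611.08869, 2026.

\bibitem{EFGT} T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G.~Tang. General graphs are easier than bipartite graphs: Tight bounds for secretary matching. In \emph{EC}, 2022. Journal version in \emph{Mathematics of Operations Research}, 2025.

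\bibitem{FHM} A.~Farhadi, M.~Hajiaghayi, and M.~Mahdavi. Maximum-weight matching in random-order streams: A one-pass $(1-\epsilon)$-approximation. arXiv:2611.17248, 2026.

\bibitem{FLY} Y.~Feng, H.~Li, and Z.~Yang. Improved bounds for online matching with random edge arrivals. arXiv:2611.13571, 2026.

\bibitem{FTWWZ} H.~Fu, Z.~G.~Tang, H.~Wu, J.~Wu, and Q.~Zhang. Random order vertex arrival contention resolution schemes for matching, with applications. In \emph{ICALP}, 2021.

\bibitem{GKMSW} B.~Gamlath, M.~Kapralov, A.~Maggiori, O.~Svensson, and D.~Wajc. Online matching with general arrivals. In \emph{FOCS}, 2019.

\bibitem{GS} G.~Guruganesh and S.~Singla. Online matroid intersection: Beating half for random arrival. In \emph{IPCO}, 2017.

\bibitem{KVV} R.~M.~Karp, U.~V.~Vazirani, and V.~V.~Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem{KRTV} T.~Kesselheim, K.~Radke, A.~T\"onnis, and B.~V\"ocking. An optimal online algorithm for weighted bipartite matching and extensions to combinatorial auctions. In \emph{ESA}, 2013.

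\bibitem{KP} N.~Korula and M.~P\'al. Algorithms for secretary problems on graphs and hypergraphs. In \emph{ICALP}, 2009.

\bibitem{MMG} C.~MacRury, W.~Ma, and N.~Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. arXiv:2209.07520, 2022.

\bibitem{PT} B.~Peng and Z.~G.~Tang. Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.

\bibitem{Singla} S.~Singla. The matroid secretary conjecture is true. arXiv:2609.14555, 2026.

\bibitem{vS} B.~von Stengel. Efficient computation of behavior strategies. \emph{Games and Economic Behavior}, 14(2):220--246, 1996.

\end{thebibliography}

\end{document}
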